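\documentclass[12pt]{article}
\title{Sharp bounds in the commutator theorem for zero trace matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
  Let $K_p(m)$ be the least $K$ such that every complex $m\times m$ matrix
  $A$ with zero trace can be written as $A=[B,C]$ with
  $\|B\|\|C\|_p\le K\|A\|_p$, where $\|\cdot\|$ is the operator norm and
  $\|\cdot\|_p$ the Schatten norm. We prove that $K_2(m)^2=\log m+O(1)$,
  closing the gap of a factor $4$ between the bounds of Angel and
  Schechtman. We also show that $K_p(m)$ is equivalent to
  $(\sum_{j\le m}j^{-p/2})^{1/p}$, uniformly in $m$ and $1\le p\le\infty$,
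  and that this order is attained with $B$ normal. Finally, a unitarily
  invariant norm admits a dimension free bound with $B$ normal if and only
  if its lower Boyd index is larger than $2$.
\end{abstract}

\section{Introduction}

A complex $m\times m$ matrix $A$ with zero trace has zero diagonal in some
orthonormal basis \cite{fi}, and is therefore a commutator
$[B,C]=BC-CB$, even with $B$ normal. If $\|\cdot\|$ is the operator norm and
$|\cdot|$ is any unitarily invariant norm, every such representation
satisfies $|A|\le2\|B\||C|$. Angel and Schechtman \cite{as} asked for the
best $K$ with which one can always achieve $\|B\||C|\le K|A|$: is it bounded,
and if not, how does it grow with $m$? For the Schatten norm $\|\cdot\|_p$
and $m\ge2$ we denote this best constant by $K_p(m)$.

For the Hilbert--Schmidt norm it is proved in \cite{as} that
\begin{equation}\label{eq:as}
  \tfrac14\log m-O(1)\le K_2(m)^2\le\log m+O(1),
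\end{equation}
the upper bound holding with $B$ normal. (The factor $\frac14$ is absent from
the abstract of the preprint of \cite{as}, but is present in its theorem and
proof.) For the operator norm, Johnson, Ozawa and Schechtman \cite{jos}
obtained the bound $K_\eps m^\eps$ with $B$ normal, and Ravichandran and
Srivastava \cite{rs} improved the growth to $e^{O(\sqrt{\log m})}$. Recently
Shen, Wang and Zhi \cite{swz} and Tran \cite{tr} proved that $K_\infty(m)$ is
bounded. Both proofs use non-unitary similarities and do not provide a
normal factor. In infinite dimensions, Liu and Yang \cite{ly} showed that
for $r>2$ each operator in the Schatten class $S_r$ is a commutator of
operators in $S_p$ and $S_q$, where $1/r=1/p+1/q$ and $p,q<\infty$. By a
theorem of Brown \cite{br} this fails for $r\le2$.

Our first result is that the upper bound in (\ref{eq:as}) is exact up to the
additive constant, whether or not $B$ is required to be normal.

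\begin{thm}\label{thm:hs}
  Let $P$ be a rank one orthogonal projection on $\ell_2^m$. If
  $P-\frac1mI=[B,C]$, then $\|B\|^2\|C\|_2^2\ge\log m-24$. Consequently,
  \[
  K_2(m)^2=\log m+O(1).
  \]
\end{thm}

The second gives the right order for all Schatten norms. Put
\[
D_m=\operatorname{diag}(1,2^{-1/2},\dots,m^{-1/2}),\qquad h_p(m)=\|D_m\|_p.
\]

\begin{thm}\label{thm:p}
  There is an absolute constant $c$ such that for all $1\le p\le\infty$ and
  $m\ge2$, each zero trace $m\times m$ matrix can be written as $A=[B,C]$
  with $B$ normal and $\|B\|\|C\|_p\le c\,h_p(m)\|A\|_p$. Conversely,
  $K_p(m)\ge h_p(m)/24$.
\end{thm}

Thus $K_p(m)$ is of order $m^{1/p-1/2}$ for fixed $p<2$, and of order
$\min\{\log m,\frac p{p-2}\}^{1/2}$ uniformly for $p>2$. The case $p=\infty$
shows that the theorem of \cite{swz,tr} holds with a normal factor. Our
proof uses neither that theorem nor the Marcus--Spielman--Srivastava theorem
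on which its proofs rely.

With $B$ normal we can decide boundedness for every norm. From now on
$|\cdot|$ is a unitarily invariant norm on the finite rank operators on
$\ell_2$, applied to matrices by padding them with zeros. We write
$X^{\oplus M}$ for the direct sum of $M$ copies of $X$.

\begin{thm}\label{thm:all}
  The following are equivalent.
  \begin{enumerate}
  \item[(i)] There is a $K$ such that every zero trace matrix, of any size,
    can be written as $A=[B,C]$ with $B,C$ of that size, $B$ normal and
    $\|B\||C|\le K|A|$.
  \item[(ii)] The lower Boyd index of $|\cdot|$ is larger than $2$. That is,
    there are $a$ and $0\le\beta<1/2$ with $|X^{\oplus M}|\le aM^\beta|X|$
    for all $X$ and $M$.
  \end{enumerate}
\end{thm}

We do not determine the $O(1)$ term in Theorem~\ref{thm:hs}, nor whether
Theorem~\ref{thm:all} remains true if $B$ is not required to be normal.

The upper bounds are proved in Section~\ref{sec:upper}, by cutting $A$ into
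a few zero trace compressions which are almost normal. The lower bounds are
in Section~\ref{sec:lower}, which uses only the notation of
Section~\ref{sec:upper}. For Theorem~\ref{thm:hs} we replace the dimension
count of \cite{as} by an inequality for the derivatives of the
characteristic polynomial of $C$.

\section{The upper bounds}\label{sec:upper}

We write $x\lesssim y$ if $x\le cy$ for an absolute constant $c$. The
singular values of $X$ are $s_1(X)\ge s_2(X)\ge\dots$, continued by zeros,
and $\|X\|_{(n)}=\sum_{j\le n}s_j(X)$. By Ky Fan's theorem, if
$\|X\|_{(n)}\le\|Y\|_{(n)}$ for all $n$ then $|X|\le|Y|$. The orthogonal
projection onto a subspace $F$ is $P_F$, and $A_F$ is the compression of $A$
to $F$. For $A$ with zero trace let
\[
\gamma(A)=\min\{|C| : A=[B,C],\ B\text{ normal},\ \|B\|\le1\}.
\]
A \emph{splitting} of $A$ is an orthogonal decomposition
$F_1\oplus\dots\oplus F_M$ of the space, zero summands allowed, such that all
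the blocks $A_{F_i}$ have zero trace. The \emph{defect} of $A$ is the least
codimension of a subspace $F$ for which $A_F$ is normal.

We shall use two known facts.
\begin{enumerate}
\item[(A)] If $A$ and $W\ge0$ act on a space of dimension $d$, there is an
  orthonormal basis whose vectors all satisfy $\langle Af,f\rangle=\Tr A/d$
  and $\langle Wf,f\rangle\le2\Tr W/d$. This follows from
  \cite[Proposition 2.13(b)]{df}, and is stated in this form in \cite{swz}.
\item[(B)] (Steinitz's lemma, see \cite{gs}.) Finitely many complex numbers
  of modulus at most $1$ and sum zero can be ordered so that all partial
  sums have modulus at most $2$.
\end{enumerate}

The first lemma assembles a commutator from the blocks of a splitting. The
scheme is from \cite{jos}. For the operator norm, estimate (\ref{eq:glue})
is proved in \cite{tr} by the Fourier method of \cite{bdm}, and we follow
that proof. The refinement for Schatten norms combines it with the random
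ordering of \cite{as}.

\begin{lm}\label{lm:glue}
  Let $F_1,\dots,F_M$, $M\ge2$, be a splitting of $A$, and let
  $A_{F_i}=[B_i,C_i]$ with $B_i$ normal and $\|B_i\|\le1$. Then
  \begin{equation}\label{eq:glue}
    \gamma(A)\lesssim\sqrt M\,|C_1\oplus\dots\oplus C_M|+\sqrt M\,|A|.
  \end{equation}
  If $|\cdot|=\|\cdot\|_p$, the last term can be replaced by
  $h_q(M)\|A\|_p$, where $q=\min\{p,p/(p-1)\}$.
\end{lm}

\begin{proof}
Identify $\Z+\Z\imath$ with $\Z^2$, and let $z_1,\dots,z_M$ be a uniformly
random ordering of $M$ fixed lattice points of modulus $\lesssim\sqrt M$.
There is a function $g$ on $\T^2=[-\pi,\pi]^2$ with
\[
\hat g(z_i-z_j)=\frac1{z_i-z_j}\quad(i\ne j),\qquad
|g(x)|\lesssim\min\{\sqrt M,1/|x|\}.
\]
Indeed, fix a smooth $\phi$ supported in $|w|<2$ and equal to $1$ on
$|w|\le1$, and let $g_l$ have Fourier coefficients
$(\phi(2^{-l}w)-\phi(2^{1-l}w))/w$. Poisson summation gives
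$|g_l(x)|\lesssim2^l(1+2^l|x|)^{-3}$, and we take $g=g_0+\dots+g_k$ with $k$
minimal such that $2^k\ge\max|z_i-z_j|$. With the normalized measure on
$\T^2$, integration gives $\|g\|_{L_1}\lesssim1$ and
$\|g\|_{L_q}\lesssim M^{1/2-1/q}h_q(M)$.

For $f\in L_1(\T^2)$ let $\Psi(f,X)$ have blocks $\hat f(z_i-z_j)X_{ij}$ for
$i\ne j$, and zero diagonal blocks. Then
$\Psi(f,X)=\int f(x)U_xX'U_x^*\,dx$, where $X'$ is $X$ with its diagonal
blocks erased and $U_x=\bigoplus_je^{-\imath\langle z_j,x\rangle}I_{F_j}$.
This gives the first of the inequalities
\[
|\Psi(f,X)|\le2\|f\|_{L_1}|X|,\qquad
\E\|\Psi(f,X)\|_2^2\le\frac{\|f\|_{L_2}^2\|X\|_2^2}{M-1}.
\]
The second follows by conditioning on $z_i$ in $\E|\hat f(z_i-z_j)|^2$ and
using Parseval's identity. Bilinear complex interpolation
\cite[Theorem 4.4.1]{bl} between the second inequality and the first one,
taken for $\|\cdot\|_1$ or for $\|\cdot\|$, yields
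\[
(\E\|\Psi(f,X)\|_p^p)^{1/p}\lesssim M^{1/q-1}\|f\|_{L_q}\|X\|_p.
\]
Put $\Phi X=\Psi(g,X)$. For every ordering $|\Phi X|\lesssim|X|$, and in the
Schatten case we fix an ordering for which
$\sqrt M\|\Phi A\|_p\lesssim h_q(M)\|A\|_p$.

Let $Z=\bigoplus z_iI_{F_i}$ and $B'=\bigoplus B_i$. For a small absolute
$\delta>0$ the map $Y\mapsto\delta\Phi[B',Y]$ has norm at most $1/2$. So
$Y+\delta\Phi[B',Y]=\Phi A$ has a solution with $|Y|\le2|\Phi A|$. The
diagonal blocks of $Y$, and hence of $[B',Y]$, vanish. Taking the commutator
of the equation with $Z$ gives $[Z+\delta B',Y]=A-\bigoplus A_{F_i}$.
Therefore
\[
A=\Big[Z+\delta B',\ Y+\delta^{-1}\bigoplus C_i\Big],
\]
and the first factor is normal, of norm $\lesssim\sqrt M$.
\end{proof}

Splitting an $m\times m$ matrix $A$ into one dimensional zero blocks, we get
\begin{equation}\label{eq:basic}
  \gamma(A)\lesssim\sqrt m\,|A|,\qquad\text{and}\qquad
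  \gamma(A)\lesssim h_q(m)\|A\|_p\ \text{ if }|\cdot|=\|\cdot\|_p.
\end{equation}
This is the upper bound of Theorem~\ref{thm:p} for $p\le2$. For $p>2$ we
need better splittings, and the next lemma is the key to them.

\begin{lm}\label{lm:extract}
  Let $A$ have zero trace, let $W\ge0$ and let $k\ge1$. There is a splitting
  $F_1,\dots,F_k,V$ of $A$ such that each $A_{F_i}$ has defect at most $7$,
  and
  \[
  \Tr W_{F_1}\ge\tfrac1{64}\Tr W,\qquad
  \Tr W_V\le\left(\tfrac{63}{64}\right)^k\Tr W.
  \]
\end{lm}

\begin{proof}
It is enough to find $F=F_1$, since we may then repeat the construction in
$F^\perp$. Take a basis in which $A$ has zero diagonal. If the dimension is
less than $32$, let $F$ be spanned by a basis vector maximizing
$\langle Wf,f\rangle$. Otherwise discard fewer than $32$ basis vectors,
those with the smallest $\langle Wf,f\rangle$, to make the dimension
divisible by $32$. The trace of $A$ stays zero and at least half of $\Tr W$
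remains.

A Hermitian matrix has a scalar compression of at least half the dimension
(cf.\ \cite{ckz}). To see this, pair the $j$th smallest eigenvalue with the
$j$th largest, and in the span of each pair of eigenvectors pick a unit
vector on which the quadratic form equals a fixed median of the eigenvalues.
Doing so successively for $\operatorname{Re}A$, $\operatorname{Im}A$ and $W$,
we find in any subspace of dimension $32n$, $n\ge8$, a subspace of dimension
$32\lfloor n/8\rfloor\ge2n$ on which both $A$ and $W$ compress to scalars.
Remove such subspaces as long as possible, and number them in reverse order.
We get an orthogonal decomposition $E_0\oplus E_1\oplus\dots\oplus E_l$ with
$\dim E_i=32n_i$ and $n_0\le7$, such that for $i\ge1$ the compressions
$A_{E_i}$ and $W_{E_i}$ are scalar and $n_0+\dots+n_{i-1}\le15n_i$.

Take an orthonormal basis of $E_0$ in which $A_{E_0}$ has constant diagonal,
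and let $G_0$ be spanned by its $n_0$ vectors with the largest
$\langle Wf,f\rangle$. For $i=1,\dots,l$ in turn, choose $G_i\subseteq E_i$
of dimension $n_i$ orthogonal to $AG_j$ and $A^*G_j$ for all $j<i$. This is
possible because at most $30n_i$ linear conditions are imposed. For
$F=\bigoplus G_i$, the compression $A_F$ is the direct sum of $A_{G_0}$ and
scalar blocks, so its defect is at most $7$. Finally, for all $i\ge0$ we have
$\Tr A_{G_i}=\frac1{32}\Tr A_{E_i}$ and
$\Tr W_{G_i}\ge\frac1{32}\Tr W_{E_i}$, and it remains to sum over $i$.
\end{proof}

A matrix of small defect can be split with a gain of $1/R$, which outweighs
the loss of $\sqrt R$ in Lemma~\ref{lm:glue}. The use of such a gain in an
induction is due to \cite{swz,tr}, and the way (A) and (B) are combined
below is taken from \cite{swz}.

\begin{lm}\label{lm:pave}
  Let $A$ be a zero trace $m\times m$ matrix of defect $d$, and let $R\ge3$
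  be an integer with $m\ge27R^3(d+R)$. Then $A$ has a splitting into $2R$
  subspaces $F_i$ with $|A_{F_i}|\le32|A|/R$ for all $i$.
\end{lm}

\begin{proof}
Assume $A\ne0$. Write $m=nR+b$ with $0\le b<R$, and put
$\sigma=\|A\|_{(n)}/n$, so that $s_n(A)\le\sigma$ and $|\sigma I_n|\le|A|$.
Fix $b$ orthonormal vectors $u_i$ with $\langle Au_i,u_i\rangle=0$. Each of
them will span one member of the splitting.

Let $A_V$ be normal, with $V$ of codimension $d$, and put $N=A_V\oplus0$.
The ranges of $A-N$ and of its adjoint lie in
$V^\perp+AV^\perp+A^*V^\perp$. Together with the $u_i$ they span a space
$S_0$ of dimension at most $3d+R$. Fewer than $n$ eigenvalues of $N$ have
modulus larger than $\sigma$. Round the real and imaginary parts of all the
others, towards zero, to multiples of $\sigma/R$. This gives a normal matrix
$N'$ such that $E=N-N'$ has $\|E\|\le2\sigma/R$, and there are at most
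$9R^2$ distinct rounded eigenvalues. Hence $S_0$ and the eigenvectors of the
large eigenvalues generate an $N'$-invariant subspace of dimension at most
$n+9R^2(3d+R)\le2n$. Enlarge it to an $N'$-invariant subspace $S_1$ of
dimension $2n+b$. Then $S_1$ reduces $A-E=(A-N)+N'$, and the restriction
$\Lambda$ of $A-E$ to $T=S_1^\perp$ is normal with $\|\Lambda\|\le\sigma$.

Let $S$ be the orthogonal complement of the $u_i$ in $S_1$. Then
$\dim S=2n$, $\dim T=n(R-2)$ and
\begin{equation}\label{eq:three}
  A_{S\oplus T}=(A_S\oplus0)+(0\oplus\Lambda)+E',\qquad\|E'\|\le4\sigma/R.
\end{equation}
Also $\Tr\Lambda=-\Tr A_S-\Tr E_T$ has modulus at most $4n\sigma$. Applying
(B) to the eigenvalues of $\Lambda$ minus their mean, we divide an
orthonormal eigenbasis of $\Lambda$ into $n$ groups of size $R-2$, with
eigenvalue sums of modulus at most $12\sigma$. Distribute an orthonormal
basis of $S$ among the groups, two vectors to each, and let $G_1,\dots,G_n$
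be the spans of the enlarged groups. By (A), $G_j$ has an orthonormal basis
$f_{j,1},\dots,f_{j,R}$ with
\[
\langle Af_{j,i},f_{j,i}\rangle=\frac1R\Tr A_{G_j},\qquad
\|P_Sf_{j,i}\|^2\le\frac4R.
\]
Let $F_i$ be the span of $f_{1,i},\dots,f_{n,i}$. Then
$\Tr A_{F_i}=\frac1R\Tr A_{S\oplus T}=0$.

For fixed $i$ the vectors $P_Sf_{j,i}\in G_j$ are orthogonal, so
$\|P_SP_{F_i}\|^2\le4/R$. Thus the first and the third term of
(\ref{eq:three}), compressed to $F_i$, each have norm at most $4|A|/R$. The
compression of the second term is diagonal. So the off-diagonal part of
$A_{F_i}$ has norm at most $16|A|/R$. The diagonal part obeys the same
bound, since $\Tr A_{G_j}$ is the sum of the two diagonal entries of $A_S$
belonging to $G_j$ and of a number of modulus at most $14\sigma$.
\end{proof}

\begin{lm}\label{lm:free}
  Let $0\le\beta<1/2$ and assume that
  $|X_1\oplus\dots\oplus X_M|\le2M^\beta\max_i|X_i|$ for all $M$ and all
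  $X_i$. Then $\gamma(A)\le c_\beta|A|$ for every zero trace $A$, where
  $c_\beta$ depends only on $\beta$.
\end{lm}

\begin{proof}
Let $\kappa$ be the supremum of $\gamma(A)/|A|$ over nonzero zero trace
matrices of size at most some fixed $m_0$. It is finite by (\ref{eq:basic}).
Let $R$ be a large integer and let $A$ have size $m\le m_0$. If $m<R^5$ then
$\gamma(A)\lesssim R^{5/2}|A|$ by (\ref{eq:basic}).

Otherwise apply Lemma~\ref{lm:extract} with $W=I$ and $k\lesssim\log R$ such
that $\dim V\le m/R^4$. The compression of $A$ to $F_1\oplus V$ has size at
least $m/64$ and defect at most $7+m/R^4$, so Lemma~\ref{lm:pave} applies to
it if $R$ is larger than an absolute constant. That lemma also applies to
each of $F_2,\dots,F_k$ whose dimension is at least $R^5$. Leave the
remaining $F_i$ as they are. We obtain a splitting into $M=2Rk$ blocks, each
of which has norm at most $32|A|/R$ or size less than $R^5$. So each block
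has $\gamma\lesssim(\kappa/R+R^{5/2})|A|$, and Lemma~\ref{lm:glue} gives
\[
\kappa\lesssim(R\log R)^{1/2+\beta}\left(\kappa/R+R^{5/2}\right).
\]
For $R$ large, depending only on $\beta$, the term containing $\kappa$ on
the right is absorbed by the left side. The resulting bound does not depend
on $m_0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:p}]
The case $p\le2$ is (\ref{eq:basic}), and the case $4\le p\le\infty$ is
Lemma~\ref{lm:free} with $\beta=1/4$. Let $2<p<4$, where
Lemma~\ref{lm:free} would not give the right dependence on $p$. Put
\[
\eps=\frac12-\frac1p,\qquad R=\lceil e^{b/\eps}\rceil,\qquad
\eta=R^{10\eps}h_p(m),
\]
with an absolute constant $b\ge1$ to be chosen. Then
$e^b\le R^\eps\le2e^b$ and $R^5\ge27R^3(7+R)$. By H\"older's inequality,
$h_q(M)\le M^{2\eps}h_p(M)\le\eta$ whenever $M\le\min\{m,R^5\}$. Let $\kappa$
be the supremum of $\gamma(A)/\|A\|_p$ over nonzero zero trace matrices of
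size at most $m$.

If such a matrix has defect at most $7$, then
\begin{equation}\label{eq:almost}
  \gamma(A)\lesssim(\kappa e^{-b}+\eta)\|A\|_p.
\end{equation}
For size less than $R^5$ this follows from (\ref{eq:basic}). For larger size
it follows from Lemma~\ref{lm:pave} and the Schatten version of
Lemma~\ref{lm:glue}, because
$R^{1/2}R^{1/p}R^{-1}=R^{-\eps}\le e^{-b}$.

For general $A$ let
$W=((\operatorname{Re}A)^2)^{p/2}+((\operatorname{Im}A)^2)^{p/2}$, so that
$\Tr W\le2\|A\|_p^p$. For any subspace $V$, Jensen's inequality applied to
the eigenvectors of $\operatorname{Re}A_V$ and of $\operatorname{Im}A_V$
gives $\|A_V\|_p\le2(\Tr W_V)^{1/p}$. Hence the splitting of
Lemma~\ref{lm:extract} has $\|A_V\|_p\le4(63/64)^{k/4}\|A\|_p$. Using
(\ref{eq:almost}) for the other $k$ blocks, we get from (\ref{eq:glue})
\[
\kappa\lesssim k^{1/2}(63/64)^{k/4}\kappa+k^{3/2}(\kappa e^{-b}+\eta).
\]
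Choose first $k$ and then $b$ as large absolute constants. Then
$\kappa\lesssim\eta\lesssim h_p(m)$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i) in Theorem~\ref{thm:all}]
Fix $\beta<\alpha<1/2$. Given $A\ne0$ with zero trace, put
\[
w_n=\max_{j\le n}\,(j/n)^\alpha s_j(A),\qquad
|X|_w=\sup_n\frac{\|X\|_{(n)}}{nw_n}.
\]
Since $n^\alpha w_n$ is non-decreasing, the norm $|X|_w$ lies between
$\sup_ns_n(X)/w_n$ and twice this number. Moreover,
\[
s_n(X_1\oplus\dots\oplus X_M)\le\max_is_{\lceil n/M\rceil}(X_i)
\le M^\alpha w_n\max_i|X_i|_w.
\]
So Lemma~\ref{lm:free} applies to $|\cdot|_w$. As $|A|_w\le2$, it gives
$A=[B,C]$ with $B$ a normal contraction and $s_n(C)\le2c_\alpha w_n$ for all
$n$. Considering for each $j\le n$ the least $k\ge0$ with $n/2^k\le j$, we
see that $w_n\le2\sum_{k\ge0}2^{-k\alpha}s_n(A^{\oplus2^k})$. Therefore
$|C|\le4ac_\alpha\sum_{k\ge0}2^{k(\beta-\alpha)}|A|$.
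\end{proof}

\section{The lower bounds}\label{sec:lower}

Write $P=vv^*$ with $v$ a unit vector in $\ell_2^m$. Up to scaling, the
solutions of $[B,C]=P-\frac1mI$ are the Calogero--Moser pairs, for which
Wilson \cite{wi} showed that the characteristic polynomial of $C$ extends to
a tau function of the KP hierarchy. Identity (\ref{eq:young}) below is a form
of Sato's expansion of such a function in Pl\"ucker coordinates. We prove it
directly.

\begin{lm}\label{lm:tau}
  Assume $[B,C]=vv^*-\frac1mI$ and let $\chi(z)=\det(z-C)$. For $n\ge1$ and
  $z$ outside the spectrum of $C$, let $\Gamma$ be the $n\times n$ matrix
  with entries $\Gamma_{a,b}=v^*B^a(z-C)^{-1}B^bv$, $0\le a,b<n$. Then
  \[
  |m^{-n}\chi^{(n)}(z)|^2\le n!\,|\chi(z)|^2\det(I+\Gamma^*\Gamma).
  \]
\end{lm}

\begin{proof}
Let $T=(z-C)^{-1}$ and $\partial=\frac1m\frac d{dz}$, and define
$\Gamma_{a,b}$ by the same formula for all $a,b\ge0$. We have
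$\Tr(T[B,C])=0$ and $[B,T]=T[B,C]T=Tvv^*T+\partial T$. These give
\begin{equation}\label{eq:ode}
  \partial\chi=\Gamma_{0,0}\,\chi,\qquad
  \partial\Gamma_{a,b}=\Gamma_{a+1,b}-\Gamma_{a,b+1}-\Gamma_{a,0}\Gamma_{0,b}.
\end{equation}
Let $e_0,\dots,e_{n-1}$ be the standard row vectors in $\C^n$. Put
$y_a=(\Gamma_{a,0},\dots,\Gamma_{a,n-1})$ for $a\ge0$, and $y_{-1-b}=e_b$ for
$0\le b<n$. Define an $n\times n$ matrix $\Omega$ by $e_0\Omega=y_0$ and
$e_b\Omega=e_{b-1}$ for $b\ge1$. Then $\Tr\Omega=\Gamma_{0,0}$, and
\[
\partial y_a=
\begin{cases}
  y_{a+1}-y_a\Omega-\Gamma_{a,n}\,y_{-n},&a\ge0,\\
  y_{a+1}-y_a\Omega,&-n\le a<0.
\end{cases}
\]
The first line restates (\ref{eq:ode}), and in the second both sides vanish.

For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ of an integer
at most $n$, let $\pi_\lambda$ be $\chi$ times the determinant with rows
$y_{\lambda_1-1},y_{\lambda_2-2},\dots,y_{\lambda_n-n}$. In particular
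$\pi_\emptyset=\chi$. Suppose $\sum\lambda_i<n$, so that the last row is
$y_{-n}$, and differentiate $\pi_\lambda$ row by row. The terms
$\Gamma_{a,n}y_{-n}$ contribute nothing. The terms with $\Omega$ contribute
$-(\Tr\Omega)\pi_\lambda$, which cancels the contribution of $\partial\chi$.
Raising the index of one row either produces two equal rows or adds a box to
the Young diagram of $\lambda$. Hence $\partial\pi_\lambda=\sum_\mu\pi_\mu$,
the sum being over the partitions $\mu$ obtained by adding a box to
$\lambda$. Iterating,
\begin{equation}\label{eq:young}
  \partial^n\chi=\sum_{\lambda\vdash n}f^\lambda\pi_\lambda,
\end{equation}
where $f^\lambda$ is the number of standard Young tableaux of shape
$\lambda$.

Up to sign, the $\pi_\lambda/\chi$ are maximal minors, with distinct row
sets, of the $2n\times n$ matrix with rows $y_{-n},\dots,y_{n-1}$. By the
Cauchy--Binet formula,
$\sum_{\lambda\vdash n}|\pi_\lambda|^2\le|\chi|^2\det(I+\Gamma^*\Gamma)$.
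Since $\sum_{\lambda\vdash n}(f^\lambda)^2=n!$, the lemma follows from the
Cauchy--Schwarz inequality.
\end{proof}

For a square matrix $X$ put
\[
L(X)=\sum_j\log^+s_j(X)=\log\max_{k\ge0}\|{\textstyle\bigwedge^k}X\|.
\]
The second expression shows that $L(XY)\le L(X)+L(Y)$, and that all minors
of $X$ have modulus at most $e^{L(X)}$. If $\zeta$ is uniformly distributed
on the unit circle, then
\begin{equation}\label{eq:jensen}
  \E\log|\det(\zeta Y-X)|\le L(X)+L(Y).
\end{equation}
Indeed, multiplying on both sides by unitaries we may assume that $X$ and
$Y$ are both upper triangular (the generalized Schur form). By Jensen's
formula the left side is then $\log\prod_i\max\{|x_{ii}|,|y_{ii}|\}$, and
this product is the modulus of a principal minor of $X$ times that of a
principal minor of $Y$.

Theorem~\ref{thm:hs} comes from the following bound on the singular values
of $C$. For comparison, $L(tD_m)=t^2/2+O(\log 2t)$ in the same range of $t$.

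\begin{thm}\label{thm:sing}
  Assume $[B,C]=P-\frac1mI$ and $\|B\|\le1$. Then for
  $1\le t\le\sqrt{m/2}$,
  \[
  L(tC)\ge\frac{t^2}2-\frac{t^4}m-4t^{5/4}.
  \]
\end{thm}

\begin{proof}
Let $n=\lfloor t^2\rfloor$, $r=1-\frac12t^{-3/4}$ and $u=rt$. We apply
Lemma~\ref{lm:tau} to the pair $rB$, $C/r$ at the point $z=\zeta/u$, where
$|\zeta|=1$, ignoring finitely many $\zeta$. Let $U$ have columns $(rB)^av$
and let $V$ have rows $v^*(rB)^a$, $0\le a<n$. With $T=(\zeta-tC)^{-1}$ we
have $\Gamma=uVTU$ and $u^m\chi(\zeta/u)=\det(\zeta-tC)$. Put $G=uUU^*$ and
$H=uV^*V$, so that $\det(I+\Gamma^*\Gamma)=\det(I+T^*HTG)$. For the
polynomial $Q(\zeta)=m^{-n}u^m\chi^{(n)}(\zeta/u)$ the lemma gives
\[
\frac{|Q(\zeta)|^2}{n!}\le|\det(\zeta-tC)|^2\det(I+T^*HTG)
=\det\begin{pmatrix}\zeta-tC&-G\\H&\bar\zeta-tC^*\end{pmatrix},
\]
the equality being the Schur complement formula. Multiplying the second
block row by $-\zeta$, we see that the right side is $|\det(\zeta Y-X)|$,
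where
\[
X=\begin{pmatrix}I&G\\0&I\end{pmatrix}
  \begin{pmatrix}tC&0\\0&I\end{pmatrix},\qquad
Y=\begin{pmatrix}I&0\\-H&I\end{pmatrix}
  \begin{pmatrix}I&0\\0&tC^*\end{pmatrix}.
\]
After diagonalizing $G\ge0$, the first factor of $X$ is a direct sum of
$2\times2$ matrices, one for each eigenvalue $g$ of $G$, with determinant $1$
and norm at most $1+g$. So its $L$ is at most
\[
\log\det(I+G)=\log\det(I+uU^*U)\le\sum_{a\ge0}\log(1+tr^{2a})
\le\frac{\sqrt t}{1-r}=2t^{5/4},
\]
by Hadamard's inequality and $\log(1+x)\le\sqrt x$. The same holds for the
first factor of $Y$. Thus (\ref{eq:jensen}) gives
\begin{equation}\label{eq:Q}
  \E\log|Q(\zeta)|-\tfrac12\log n!\le L(tC)+2t^{5/4}.
\end{equation}

The leading coefficient of $Q$ is $u^n\prod_{j<n}(1-j/m)$. By Jensen's
formula, and since $\log(1-x)\ge-2x$ on $[0,\frac12]$,
\[
\E\log|Q(\zeta)|\ge n\log t+n\log r-\frac{n^2}m
\ge\frac n2\log n-t^{5/4}-\frac{t^4}m.
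\]
Finally, $n!\le e\,n^{n+1/2}e^{-n}$ implies
\[
\frac n2\log n-\frac12\log n!\ge\frac{t^2}2-1-\frac12\log t
\ge\frac{t^2}2-t^{5/4}.
\]
Substituting the last two estimates in (\ref{eq:Q}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
We may assume $m\ge2$ and $\|B\|=1$. Since
$s^2=4\int_0^\infty\log^+(ts)\,t^{-3}dt$ for $s\ge0$, Theorem~\ref{thm:sing}
gives
\begin{align*}
  \|C\|_2^2=4\int_0^\infty L(tC)\frac{dt}{t^3}
  &\ge\int_1^{\sqrt{m/2}}\left(\frac2t-\frac{4t}m-16t^{-7/4}\right)dt\\
  &\ge\log\frac m2-1-\frac{64}3\ge\log m-24.
\end{align*}
As $\|P-\frac1mI\|_2\le1$, we get $K_2(m)^2\ge\log m-24$. The matching upper
bound is in (\ref{eq:as}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:p}]
This is a consequence of \cite[Theorem 2]{as}, which states that if
$[B,C]=P-\frac1mI$ and $\|B\|=1$ then $\|C\|_{(n)}\ge\sqrt n/6$ for all
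$n\le m$. Since $\|D_m\|_{(n)}\le2\sqrt n$, Ky Fan's theorem gives
$\|C\|_p\ge h_p(m)/12$, while $\|P-\frac1mI\|_p\le2$.
\end{proof}

For general norms a rank one projection is not a sufficient test. When $B$
is normal, the estimate just quoted extends to all positive matrices. As in
\cite{br,dfww,as}, the proof puts $B$ in block tridiagonal form.

\begin{lm}\label{lm:normal}
  Let $X\ge0$ be an $m\times m$ matrix and assume
  $X-\frac{\Tr X}mI=[B,C]$, with $B$ normal and $\|B\|\le1$. Then for all $n$
  and $N$,
  \[
  \|X\otimes D_N\|_{(n)}\lesssim\|C\|_{(n)}+n^{3/2}\,\frac{\Tr X}m.
  \]
\end{lm}

\begin{proof}
Let $v_j$ be an orthonormal eigenbasis of $X$, with eigenvalues $x_j$.
Suppose that $n_j$ of the $n$ largest numbers $x_ji^{-1/2}$, $i\le N$, have
index $j$. From now on consider only those $j$ with $n_j\ge1$, and put
$l_j=\lfloor\log_4n_j\rfloor$. Then
\[
\|X\otimes D_N\|_{(n)}\le4\sum_jx_j2^{l_j},\qquad\sum_j4^{l_j}\le n.
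\]

For $l\ge0$ let $\mathcal Q_l$ be the set of nonzero spectral projections of
$B$ corresponding to half open dyadic squares of side $2^{-l}$. It has
$\lesssim4^l$ members. Call a subspace $l$-invariant if it is invariant
under all of them. It is then also $l'$-invariant for $l'\le l$. The
projection $\Pi$ onto such a subspace commutes with the matrix obtained from
$B$ by moving each eigenvalue to the center of its square, so
$\|[B,\Pi]\|\le2^{1-l}$.

For $0\le l\le l_j$ let
\[
V_{j,l}=\operatorname{span}\{QB^a(B^*)^bv_j :
Q\in\mathcal Q_{l_j},\ a+b\le l_j-l\}.
\]
This space contains $v_j$, is $l_j$-invariant and has dimension
$\lesssim4^{l_j}(l_j-l+1)^2$. Let $\Pi_l$ be the projection onto
$V_l=\sum_{j:\,l_j\ge l}V_{j,l}$, and put $Y=\sum_{l\ge0}2^l\Pi_l$. Then
\begin{equation}\label{eq:Y}
  \Tr(XY)\ge\sum_jx_j2^{l_j},\qquad
  \Tr Y\lesssim\sum_j8^{l_j}\le n^{3/2}.
\end{equation}

We estimate $[B,Y]$ in two norms. Adding the spaces $V_{j,l}$ one at a time,
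in order of decreasing $l_j$, we write $V_l$ as an orthogonal sum whose
$j$th term is $l_j$-invariant and has dimension at most $\dim V_{j,l}$. Hence
\[
\|[B,Y]\|_1\lesssim\sum_j\sum_{l\le l_j}2^l\,2^{-l_j}4^{l_j}(l_j-l+1)^2
\lesssim n.
\]
Next, $V_{l+1}$, $BV_{l+1}$ and $B^*V_{l+1}$ all lie in $V_l$. So $B$ is
block tridiagonal with respect to the spaces $H_{-1}=V_0^\perp$ and
$H_l=V_l\ominus V_{l+1}$, $l\ge0$. The only nonzero blocks of
$2^l[B,\Pi_l]$ are therefore in positions $(l-1,l)$ and $(l,l-1)$, and they
have norm at most $2$ because $V_l$ is $l$-invariant. Thus $\|[B,Y]\|\le4$.
The two estimates give
\[
\Tr(XY)-\frac{\Tr X}m\Tr Y=-\Tr(C[B,Y])
\le\sum_is_i(C)s_i([B,Y])\lesssim\|C\|_{(n)},
\]
and the lemma follows from (\ref{eq:Y}).
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem~\ref{thm:all}]
Fix $N$ and a nonzero $X\ge0$, and pad $X$ with zeros to a large size $m$.
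The matrix $A=X-\frac{\Tr X}mI$ has zero trace and $|A|\le2|X|$. So
$A=[B,C]$ with $B$ a normal contraction and $|C|\le2K|X|$. The left side in
Lemma~\ref{lm:normal} is at least $\|X\|$. Hence for $m$ large enough the
last term there can be absorbed, simultaneously for all
$n\le N\operatorname{rank}X$. By Ky Fan's theorem,
\[
|X\otimes D_N|\le K'|X|,
\]
with $K'\lesssim K$ independent of $X$ and $N$.

Apply this inequality twice. The matrix $D_N\otimes D_N$ has
$M=\sum_{i\le N}\lfloor N/i\rfloor\ge\frac12N\log N$ diagonal entries which
are at least $N^{-1/2}$. Therefore
\[
\rho(M):=\sup_{X\ne0}\frac{|X^{\oplus M}|}{|X|}\le(K')^2\sqrt N,
\]
which is smaller than $\sqrt M$ once $N$ is large. Fix such an $M$ and write
$\rho(M)=M^\beta$, so that $\beta<1/2$. The function $\rho$ is
non-decreasing and submultiplicative, so $\rho(M')\le\rho(M)(M')^\beta$ for
all $M'$. This is (ii).
\end{proof}

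\begin{thebibliography}{DFWW}

\bibitem[AS]{as} O. Angel and G. Schechtman, The Hilbert Schmidt version of
  the commutator theorem for zero trace matrices, arXiv:1503.07980 (2015).

\bibitem[BL]{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces},
  Springer, 1976.

\bibitem[BDM]{bdm} R. Bhatia, C. Davis and A. McIntosh, Perturbation of
  spectral subspaces and solution of linear operator equations,
  \emph{Linear Algebra Appl.} 52/53 (1983), 45--67.

\bibitem[Br]{br} L. G. Brown, Traces of commutators of Schatten--von Neumann
  class operators, \emph{J. Reine Angew. Math.} 451 (1994), 171--174.

\bibitem[CKZ]{ckz} M.-D. Choi, D. W. Kribs and K. \.Zyczkowski, Higher-rank
  numerical ranges and compression problems, \emph{Linear Algebra Appl.}
  418 (2006), 828--839.

\bibitem[DF]{df} T. Damm and H. Fa{\ss}bender, Simultaneous hollowization,
  joint numerical range, and stabilization by noise, \emph{SIAM J. Matrix
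  Anal. Appl.} 41 (2020), 637--656.

\bibitem[DFWW]{dfww} K. Dykema, T. Figiel, G. Weiss and M. Wodzicki,
  Commutator structure of operator ideals, \emph{Adv. Math.} 185 (2004),
  1--79.

\bibitem[Fi]{fi} P. A. Fillmore, On similarity and the diagonal of a matrix,
  \emph{Amer. Math. Monthly} 76 (1969), 167--169.

\bibitem[GS]{gs} V. S. Grinberg and S. V. Sevast'yanov, Value of the
  Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

\bibitem[JOS]{jos} W. B. Johnson, N. Ozawa and G. Schechtman, A quantitative
  version of the commutator theorem for zero trace matrices, \emph{Proc.
  Natl. Acad. Sci. USA} 110 (2013), 19251--19255.

\bibitem[LY]{ly} Z. Liu and S. Yang, Single commutators in Schatten ideals,
  arXiv:2610.27024 (2026).

\bibitem[RS]{rs} M. Ravichandran and N. Srivastava, Asymptotically optimal
  multi-paving, arXiv:1706.03737 (2017).

\bibitem[SWZ]{swz} H. Shen, J. Wang and L. Zhi, A dimension-independent
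  commutator bound, arXiv:2609.09938 (2026).

\bibitem[Tr]{tr} T. Tran, Quantum expanders and dimension-free commutator
  bounds, arXiv:2609.20161 (2026).

\bibitem[Wi]{wi} G. Wilson, Collisions of Calogero--Moser particles and an
  adelic Grassmannian, \emph{Invent. Math.} 133 (1998), 1--41.

\end{thebibliography}

\end{document}
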